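\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loc}{loc}

\numberwithin{equation}{section}
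\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of improved convergence]{A short proof of the improved convergence of Landau-de Gennes minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Fu, Wang, and Wang: in the vanishing elasticity limit, Landau-de Gennes minimizers with bounded energy subconverge in $L^p$ for every finite $p$, and their bulk energy is locally of order $\va$. A Bochner inequality reduces this rate to a weak $L^{3/2}$ bound on the energy density. That bound follows from the monotonicity formula at one well-chosen point.
\end{abstract}

\maketitle

\section{Introduction}

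\subsection{Landau-de Gennes model}
In the Landau-de Gennes theory \cite{DG93}, the state of a nematic liquid crystal is a map $\Q$ with values in the space $\Ss_0$ of real symmetric traceless $3\times3$ matrices. When there is a single elastic constant, the rescaled free energy in a bounded domain $\om\subset\R^3$ is
\begin{equation}
E_\va(\Q,\om):=\int_\om e_\va(\Q)\ud x,\qquad e_\va(\Q):=\frac12|\na\Q|^2+\frac{1}{\va^2}f(\Q).\label{LdG}\tag{LdG}
\end{equation}
The bulk potential is
\[
f(\Q):=k-\frac a2\tr\Q^2-\frac b3\tr\Q^3+\frac c4(\tr\Q^2)^2,
\]
where $a\geq0$, $b,c>0$, and $k$ is fixed by $\min_{\Ss_0}f=0$. The zero set of $f$ is the smooth compact surface
\[
\cN=\left\{s_*\Big(\n\otimes\n-\frac13\I\Big):\n\in\Ss^2\right\},\qquad s_*:=\frac{b+\sqrt{b^2+24ac}}{4c}.
\]

\subsection{Vanishing elasticity limit}
As $\va\to0^+$, maps of bounded energy approach $\cN$, and the problem reduces to minimizing
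\begin{equation}
E(\Q,\om):=\int_\om|\na\Q|^2\ud x,\qquad\Q\in H^1(\om,\cN).\label{Dir}\tag{Dir}
\end{equation}
Majumdar and Zarnescu \cite{MZ10} proved that minimizers of \eqref{LdG} subconverge in $H^1$ to a minimizer of \eqref{Dir}, and uniformly away from its point defects. Nguyen and Zarnescu \cite{NZ13} obtained smooth interior convergence away from the defects, and Geng and Zarnescu \cite{GZ23} described the profile near a defect. See \cite{CLR18,CL22} for general potentials and anisotropic energies, and \cite{Can17} for line defects.

Fu, Wang, and Wang \cite{FWW25a} then found the sharp size of the bulk energy on sets that contain point defects. Uniform estimates in the presence of line defects followed in \cite{FWW25b}, and Canevari, Fu, and Wang \cite{CFW26} extended these to more general potentials and up to the boundary.

\subsection{Main results}
Our purpose is to give a simpler proof of the main theorem of \cite{FWW25a}. Minimality is understood as follows.

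\begin{defn}[Local minimizer]
Let $\va>0$. We call $\Q_\va\in H^1_{\loc}(\om,\Ss_0)$ a local minimizer of \eqref{LdG} if, on every ball $B\subset\subset\om$, it minimizes $E_\va(\cdot,B)$ among the maps in $H^1(B,\Ss_0)$ with the same trace. For \eqref{Dir}, the map and its competitors take values in $\cN$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{FWW25a}}]\label{main}
Let $M>0$, and let $\{\Q_\va\}_{\va\in(0,1)}$ be local minimizers of \eqref{LdG} with
\begin{equation}
E_\va(\Q_\va,\om)+\|\Q_\va\|_{L^\infty(\om)}\leq M\quad\text{for all }\va\in(0,1).\label{bound}
\end{equation}
Along some sequence $\va_i\to0^+$, the maps $\Q_{\va_i}$ converge strongly in $H^1_{\loc}(\om,\Ss_0)$ to a local minimizer $\Q_0\in H^1(\om,\cN)$ of \eqref{Dir}. Moreover, for every $K\subset\subset\om$:
\begin{enumerate}[label=$(\arabic*)$]
\item $\Q_{\va_i}\to\Q_0$ in $L^p(K)$ for all $p\in(1,+\infty)$;
\item there is $C=C(a,b,c,K,M)>0$ such that
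\begin{equation}
\int_K\frac{1}{\va^2}f(\Q_\va)\ud x\leq C\va\quad\text{for all }\va\in(0,1).\label{rate}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Both conclusions are sharp, by the hedgehog example in \cite[Section 4]{FWW25a}. The uniform $L^{3,\infty}(K)$ bound on $\na\Q_\va$, which that paper proves along the way, is contained in Proposition \ref{weak} below.
\end{rem}

\begin{rem}
The formula for $f$ is used only in Lemma \ref{potential}. Hence the proof covers every smooth $f\geq0$ on $\R^m$ whose zero set is a compact submanifold along which $D^2f$ is positive definite in the normal directions.
\end{rem}

\subsection{Difficulties and strategies}
The $H^1_{\loc}$ convergence was known before \cite{FWW25a}, and part (1) follows from it and the $L^\infty$ bound. The difficulty lies in \eqref{rate}.

The proof in \cite{FWW25a} adapts the method of Naber and Valtorta \cite{NV17,NV18}. It introduces a bad set, defined through a regularity scale and the distance to $\cN$. Three successive results on approximate symmetry confine this set to a small ball when a weighted density is pinched. Two nested covering iterations then bound its size. Finally, a rescaled version of a pointwise estimate from \cite{NZ13} is summed over layers around the bad set.

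We work with the single function $e_\va=e_\va(\Q_\va)$ and make two simplifications.

\emph{One integration by parts replaces the pointwise estimate and the layers.} We keep the positive term in the Bochner formula, which gives
\[
\kappa\,\va^{-4}f(\Q_\va)\leq\Delta e_\va+Ce_\va^2.
\]
This holds everywhere, including inside the defect cores, so the distance to $\cN$ need not be tracked. Testing with a cutoff reduces \eqref{rate} to $\int_K e_\va^2\leq C/\va$. Since $e_\va\leq C\va^{-2}$, it suffices to show that the set $\{e_\va>t^2\}\cap K$ has volume at most $Ct^{-3}$.

\emph{One point replaces the covering iterations.} If $e_\va(y)$ is much larger than $|x-y|^{-2}$, then the density at $x$ drops by a fixed amount at the scale $|x-y|$. We repeatedly cut $\{e_\va>t^2\}\cap K$ into a fixed number of pieces and keep the one of largest volume, until its diameter is at most $C/t$. At a point of the last piece, every cut has produced a drop. So the number of cuts is bounded, and the volume estimate follows.

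Counting the drops of a monotone density is the principle behind \cite{CN13,NV17,FWW25a}, and we share it with those papers. Our drop estimate, Proposition \ref{drop}, takes the place of \cite[Lemmas 2.8, 2.9 and Proposition 2.10]{FWW25a}. It is a quantitative form of the classical argument that minimizing harmonic maps in three dimensions have isolated singularities \cite{SU82}.

The material in Sections \ref{secEL}--\ref{seccomp} is essentially known, and we indicate its sources as we go. We prove it nonetheless, so that the paper relies only on textbook facts about Sobolev spaces, measures, and the Laplacian. In particular, it uses no regularity theory for harmonic maps.

\subsection{Organization of this paper}
Section \ref{pre} contains the standard tools and ends with the drop estimate. Section \ref{pf} contains the volume estimate and the proof of Theorem \ref{main}. A reader who knows the standard tools can read \eqref{bochner} and go directly to Section \ref{secdrop}.

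\subsection{Notations and conventions}
\begin{itemize}
\item The space $\Ss_0$ carries the inner product $\A:\PP=\tr(\A\PP)$. We write $Df$ and $D^2f$ for the gradient and Hessian of $f$ on $\Ss_0$. Repeated indices are summed.
\item $B_r(x)$ is an open ball in $\R^3$, $B_r=B_r(0)$, and $\cL^3$ is Lebesgue measure. On a sphere, $\pa_\nu$ is the radial derivative and $\na_\top$ is the tangential gradient.
\item The constant $C$ may change from line to line. In Section \ref{pre} it depends only on $a,b,c,M$. In Section \ref{pf} it may also depend on $K$, regarded as a subset of the fixed domain $\om$, and thus on $\dist(K,\pa\om)$.
\end{itemize}

\section{Preliminary}\label{pre}

In this section $\va>0$ is arbitrary, $\Q_\va$ is a local minimizer of \eqref{LdG} with $\|\Q_\va\|_{L^\infty(\om)}\leq M$, and $e_\va:=e_\va(\Q_\va)$. The rescaled map $\Q_\va(x+r\,\cdot)$ satisfies the same assumptions with parameter $\va/r$, and its energy density is $r^2e_\va(x+r\,\cdot)$.

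\subsection{Euler-Lagrange equation}\label{secEL}
We start with the nondegeneracy of $f$.

\begin{lem}\label{potential}
In a neighborhood of $\cN$, the nearest point projection $\Pi$ onto $\cN$ is smooth, and the functions $f$, $|Df|^2$, and $\dist^2(\cdot,\cN)$ are comparable. Moreover, for $\Q,\A\in\Ss_0$ with $|\Q|\leq M$,
\begin{equation}
D^2f(\Q)[\A,\A]\geq-C\sqrt{f(\Q)}\,|\A|^2,\qquad f(\Q)\leq C\big(|Df(\Q)|^2+f(\Q)^2\big).\label{fineq}
\end{equation}
\end{lem}

\begin{proof}
We have
\[
D^2f(\Q)[\A,\A]=(c|\Q|^2-a)|\A|^2-2b\tr(\Q\A^2)+2c(\Q:\A)^2.
\]
At a point of $\cN$ we may assume, by rotation invariance, that $\n=(0,0,1)$. Since $2cs_*^2=bs_*+3a$, the expression above then equals
\[
bs_*(\A_{11}^2+\A_{22}^2+2\A_{12}^2)+3a\A_{33}^2.
\]
This form is nonnegative. As $\tr\A=0$, it vanishes exactly when $\A_{11}=\A_{22}=\A_{33}=\A_{12}=0$, that is, when $\A$ is tangent to $\cN$. Taylor expansion of $f$ and $Df$ at $\Pi(\Q)$ now gives the comparability, and also \eqref{fineq}, near $\cN$. On the rest of $\{|\Q|\leq M\}$, the function $f$ has a positive lower bound, so \eqref{fineq} holds there too.
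\end{proof}

The map $\Q_\va$ is a bounded weak solution of
\begin{equation}
\Delta\Q_\va=\va^{-2}Df(\Q_\va),\label{EL}
\end{equation}
and is therefore smooth. Bochner inequalities for such equations go back to \cite{CS89,BBH93}; see also \cite{MZ10,CLR18}. We need a form that retains the potential term and holds at every point.

\begin{lem}\label{pointwise}
If $B_r(x)\subset\om$, then
\begin{equation}
e_\va(x)\leq C(\va^{-2}+r^{-2}).\label{sup}
\end{equation}
Moreover, there is $\kappa=\kappa(a,b,c,M)>0$ such that
\begin{equation}
\Delta e_\va\geq\kappa\,\va^{-4}f(\Q_\va)-Ce_\va^2\quad\text{in }\om.\label{bochner}
\end{equation}
\end{lem}

\begin{proof}
Let $\rho=\min\{\va,r\}$. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT01} gives
\[
|\na\Q_\va(x)|\leq C\Big(\rho^{-1}\sup_{B_\rho(x)}|\Q_\va|+\rho\sup_{B_\rho(x)}|\Delta\Q_\va|\Big)\leq C\rho^{-1}.
\]
Since $f(\Q_\va)\leq C$, this proves \eqref{sup}. Next, evaluating $f$ and its derivatives at $\Q_\va$, we obtain from \eqref{EL} and \eqref{fineq} that, for a suitable $\kappa>0$,
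\begin{align*}
\Delta e_\va&=|\na^2\Q_\va|^2+2\va^{-2}D^2f[\pa_j\Q_\va,\pa_j\Q_\va]+\va^{-4}|Df|^2\\
&\geq-C\va^{-2}\sqrt f\,|\na\Q_\va|^2+2\kappa\va^{-4}f-\va^{-4}f^2\\
&\geq\kappa\va^{-4}f-C|\na\Q_\va|^4-(\va^{-2}f)^2.
\end{align*}
The last step is Young's inequality. Each of the two subtracted terms is at most $Ce_\va^2$.
\end{proof}

\subsection{Monotonicity formula}
For $\U\in H^1(\pa B_\rho(x),\Ss_0)$, let $\widehat\U\in H^1(B_\rho(x),\Ss_0)$ be the extension that is constant along rays from $x$. In polar coordinates,
\begin{equation}
E_\va(\widehat\U,B_\rho(x))=\rho\int_{\pa B_\rho(x)}\Big(\frac12|\na_\top\U|^2+\frac{1}{3\va^2}f(\U)\Big).\label{cone}
\end{equation}
Define the density
\[
\Theta_r(x):=\frac1rE_\va(\Q_\va,B_r(x)).
\]
Its monotonicity \cite{MZ10} follows by comparison with $\widehat\U$, as in \cite{SU82}.

\begin{prop}\label{monotone}
If $0<r<R$ and $B_R(x)\subset\subset\om$, then
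\[
\Theta_R(x)-\Theta_r(x)\geq\frac{1}{2R}\int_{B_R(x)\setminus B_r(x)}|\pa_\nu\Q_\va|^2.
\]
\end{prop}

\begin{proof}
Minimality and \eqref{cone} give $\Theta_\rho(x)\leq\int_{\pa B_\rho(x)}(e_\va-\frac12|\pa_\nu\Q_\va|^2)$. Hence
\[
\frac{\mathrm d}{\mathrm d\rho}\Theta_\rho(x)=\frac1\rho\Big(\int_{\pa B_\rho(x)}e_\va-\Theta_\rho(x)\Big)\geq\frac{1}{2\rho}\int_{\pa B_\rho(x)}|\pa_\nu\Q_\va|^2.
\]
Integrate over $\rho\in(r,R)$.
\end{proof}

\subsection{Partial regularity}
The next proof is Schoen's argument \cite{Sch84}; compare \cite{CS89,MZ10,CLR18}.

\begin{lem}\label{small}
There is $\eta=\eta(a,b,c,M)>0$ such that, if $B_{2r}(x)\subset\subset\om$ and $E_\va(\Q_\va,B_{2r}(x))\leq\eta r$, then $e_\va\leq Cr^{-2}$ in $B_{r/2}(x)$.
\end{lem}

\begin{proof}
Let $z$ maximize $(r-|y-x|)^2e_\va(y)$ over $y\in\ol B_r(x)$. We may assume that the maximum is positive. Put $m:=e_\va(z)$ and $s:=\frac12(r-|z-x|)$. In $B_s(z)$ we have $e_\va\leq4m$, so by \eqref{bochner} the function $e_\va(y)+Cm^2|y-z|^2$ is subharmonic there.

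For $0<\rho\leq s$, Proposition \ref{monotone} gives $\Theta_\rho(z)\leq\Theta_r(z)\leq\eta$. The mean value inequality on $B_\rho(z)$, multiplied by $\rho^2$, therefore yields
\[
m\rho^2\leq C_0\big(\eta+(m\rho^2)^2\big),\qquad C_0=C_0(a,b,c,M).
\]
Take $\eta:=1/(8C_0^2)$. Then the value $m\rho^2=1/(2C_0)$ violates this inequality, so $ms^2<1/(2C_0)$. By the choice of $z$, we get $(r/2)^2e_\va\leq4s^2m\leq2/C_0$ in $B_{r/2}(x)$.
\end{proof}

\subsection{Compactness}\label{seccomp}
The following result is known \cite{Can17,CL22}, and is usually derived from Luckhaus-type interpolation \cite{Luc88}. With Lemma \ref{small} at hand, the extension \eqref{cone} is enough. The use of the limiting energy measure is in the spirit of \cite{Lin99}.

\begin{prop}\label{compact}
Let $\va_i\to0^+$, and let $\Q_i$ be local minimizers of \eqref{LdG} with parameters $\va_i$, such that $\|\Q_i\|_{L^\infty(\om)}\leq M$ and $\sup_iE_{\va_i}(\Q_i,\om)<+\infty$. Then there is a local minimizer $\Q_0\in H^1(\om,\cN)$ of \eqref{Dir} such that, along a subsequence,
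\[
\Q_i\to\Q_0\ \text{ in }H^1_{\loc}(\om,\Ss_0),\qquad\va_i^{-2}f(\Q_i)\to0\ \text{ in }L^1_{\loc}(\om).
\]
\end{prop}

\begin{proof}
Write $e_i:=e_{\va_i}(\Q_i)$. Along a subsequence, $\Q_i\to\Q_0$ weakly in $H^1(\om)$, in $L^2_{\loc}(\om)$, and a.e., while $e_i\ud x$ converges weakly$^*$ to a measure $\mu$ on $\om$. By Fatou's lemma $\Q_0\in\cN$ a.e., and by lower semicontinuity $\frac12|\na\Q_0|^2\ud x\leq\mu$. Let
\[
\Sigma:=\{z\in\om:\mu(\ol B_{2t}(z))\geq\eta t\text{ whenever }B_{2t}(z)\subset\subset\om\}.
\]
By Lemma \ref{small} and the Arzel\`a-Ascoli theorem, $\Q_i\to\Q_0$ uniformly near each point of $\om\setminus\Sigma$.

Fix a ball compactly contained in $\om$, which we write as $B_R$. Choose $r>R$ such that $B_r\subset\subset\om$ and the monotone function $t\mapsto\mu(B_t)$ is differentiable at $r$. We claim that
\begin{equation}
\mu(B_r)\leq\frac12\int_{B_r}|\na\PP|^2\quad\text{for all }\PP\in H^1(\om,\cN)\text{ with }\PP=\Q_0\text{ outside }B_R.\label{claim}
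\end{equation}

\emph{Step 1: interpolation away from finitely many balls.} Let $A_\sigma:=\ol B_{r+2\sigma}\setminus B_{r-2\sigma}$. By the choice of $r$, there is $L$ such that $\mu(A_\sigma)\leq L\sigma$ for all small $\sigma$. Each point $z$ of $Z:=\Sigma\cap\pa B_r$ satisfies $\ol B_{2\sigma}(z)\subset A_\sigma$ and $\mu(\ol B_{2\sigma}(z))\geq\eta\sigma$. Hence $Z$ has at most $L/\eta$ points. Fix $\sigma$ so small that these balls are disjoint and $A_\sigma\subset\om\setminus\ol B_R$, and put $G:=\bigcup_{z\in Z}B_\sigma(z)$.

The compact set $\pa B_r\setminus G$ does not meet $\Sigma$. So there is $\tau\in(0,\sigma)$ such that $\Q_i\to\Q_0$ uniformly on $T:=(\ol B_{r+\tau}\setminus B_r)\setminus G$. With $\chi(x):=(|x|-r)/\tau$ and $i$ large, define
\[
\V_i:=\begin{cases}
\PP&\text{in }B_r\setminus G,\\
\Pi\big(\Q_0+\chi(\Q_i-\Q_0)\big)+\chi\big(\Q_i-\Pi(\Q_i)\big)&\text{in }T,\\
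\Q_i&\text{in the rest of }\om\setminus G.
\end{cases}
\]
The traces agree on the two spheres, so $\V_i\in H^1(\om\setminus\ol G,\Ss_0)$. In $T$ we have
\[
\dist(\V_i,\cN)\leq|\Q_i-\Pi(\Q_i)|=\dist(\Q_i,\cN)\leq|\Q_i-\Q_0|,
\]
and hence $f(\V_i)\leq Cf(\Q_i)$ by Lemma \ref{potential}. Together with the chain rule, this gives
\[
e_{\va_i}(\V_i)\leq C\big(e_i+|\na\Q_0|^2+\tau^{-2}|\Q_i-\Q_0|^2\big)\quad\text{in }A_\sigma\setminus G.
\]
Therefore $\limsup_iE_{\va_i}(\V_i,A_\sigma\setminus G)\leq C\mu(A_\sigma)\leq CL\sigma$.

\emph{Step 2: filling the balls.} For each $z\in Z$ and each large $i$, Fubini's theorem provides $\rho\in(\sigma,2\sigma)$ such that the trace of $\V_i$ on $\pa B_\rho(z)$ is in $H^1$ and
\[
\rho\int_{\pa B_\rho(z)}e_{\va_i}(\V_i)\leq2E_{\va_i}(\V_i,B_{2\sigma}(z)\setminus B_\sigma(z)).
\]
Let $\W_i\in H^1(\om,\Ss_0)$ be the homogeneous extension of this trace in each $B_\rho(z)$, and let $\W_i:=\V_i$ elsewhere. By \eqref{cone}, $E_{\va_i}(\W_i,A_\sigma)\leq3E_{\va_i}(\V_i,A_\sigma\setminus G)$. Also $\W_i=\PP$ in $B_{r-2\sigma}$ and $\W_i=\Q_i$ outside $B_{r+2\sigma}$. The minimality of $\Q_i$ gives
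\[
\mu(B_r)\leq\liminf_{i\to\infty}E_{\va_i}(\W_i,B_{r+2\sigma})\leq\frac12\int_{B_r}|\na\PP|^2+CL\sigma.
\]
Letting $\sigma\to0^+$ proves \eqref{claim}.

\emph{Step 3: conclusion.} The choice $\PP=\Q_0$ shows that $\mu=\frac12|\na\Q_0|^2\ud x$ in $B_r$. Then \eqref{claim} says that $\Q_0$ is minimizing in $B_R$. As the ball was arbitrary, $\Q_0$ is a local minimizer and $\mu=\frac12|\na\Q_0|^2\ud x$ in $\om$. Finally, for $0\leq\varphi\in C_c(\om)$,
\[
\int\varphi\Big(\frac12|\na\Q_i-\na\Q_0|^2+\frac{f(\Q_i)}{\va_i^2}\Big)=\int\varphi\Big(e_i-\pa_j\Q_i:\pa_j\Q_0+\frac12|\na\Q_0|^2\Big)\to0.\qedhere
\]
\end{proof}

\subsection{Points of large energy density}\label{secdrop}
We now show that a large value of $e_\va$ at $y$ is detected by the density at any other point $x$ that is not too close to $y$.

\begin{prop}\label{drop}
For each $\Lambda>0$ there is $\delta=\delta(a,b,c,M,\Lambda)>0$ with the following property. Let $d=|x-y|>0$, $B_{2d}(x)\subset\subset\om$, and $\Theta_{2d}(x)\leq\Lambda$. If $d^2e_\va(y)\geq\delta^{-1}$, then
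\[
\Theta_{2d}(x)-\Theta_{d/2}(x)\geq\delta.
\]
\end{prop}

\begin{proof}
After a rigid motion and a dilation of the domain, $x=0$ and $y=(1,0,0)$. Suppose that the statement fails for $\delta=1/i$, for every $i\geq1$. By Proposition \ref{monotone}, we obtain local minimizers $\Q_i$ in $B_2$, bounded by $M$ and with parameters $\va_i$, such that
\[
E_{\va_i}(\Q_i,B_2)\leq2\Lambda,\qquad e_{\va_i}(\Q_i)(y)\geq i,\qquad\int_{B_2\setminus B_{1/2}}|\pa_\nu\Q_i|^2\leq\frac4i.
\]
By \eqref{sup}, $\va_i\to0$. Pass to the subsequence and the limit $\Q_0$ given by Proposition \ref{compact}. Then $\pa_\nu\Q_0=0$ in $B_2\setminus\ol B_{1/2}$, so in this annulus $\Q_0(z)=\U(z/|z|)$ for some $\U\in H^1(\Ss^2,\cN)$.

For $t<1/4$, the ball $B_{2t}(y)$ is contained in $\{\rho\omega:|\rho-1|<2t,\ \omega\in\Ss^2\cap B_{4t}(y)\}$. Thus
\[
\lim_{i\to\infty}E_{\va_i}(\Q_i,B_{2t}(y))=\frac12\int_{B_{2t}(y)}|\na\Q_0|^2\leq2t\int_{\Ss^2\cap B_{4t}(y)}|\na_\top\U|^2.
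\]
The last integral tends to zero with $t$, so we can fix $t$ for which the right-hand side is less than $\eta t$. Lemma \ref{small} then gives $e_{\va_i}(\Q_i)(y)\leq Ct^{-2}$ for all large $i$, a contradiction.
\end{proof}

\section{Proof of main theorem}\label{pf}

From now on, $\Q_\va$ is a local minimizer satisfying \eqref{bound}. Replacing $K$ by its closure, we assume that $K$ is compact.

\subsection{Volume estimate}

\begin{prop}\label{weak}
There is $C=C(a,b,c,K,M)>0$ such that, for all $t>0$,
\[
\cL^3(\{x\in K:e_\va(x)>t^2\})\leq Ct^{-3}.
\]
\end{prop}

\begin{proof}
Let $R:=\frac12\dist(K,\pa\om)$ and $\Lambda:=M/R$. By Proposition \ref{monotone}, $\Theta_r(x)\leq\Lambda$ for $x\in K$ and $r\leq R$. Let $\delta$ be given by Proposition \ref{drop}, and put $\ell:=\delta^{-1/2}t^{-1}$. Splitting $K$ into finitely many pieces, we may assume that $\diam K\leq R/2$. We may also assume that $X_0:=\{x\in K:e_\va(x)>t^2\}$ has positive volume.

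We construct sets $X_0\supset X_1\supset\cdots$, with diameters $D_j$. The set $X_j$ lies in a closed cube of side $D_j$. If $D_j>3\ell$, divide this cube into $24^3$ equal closed cubes, and let $X_{j+1}$ be the intersection of $X_j$ with one that contains the most volume of $X_j$. Then
\[
D_{j+1}\leq D_j/12,\qquad\cL^3(X_j)\leq24^3\cL^3(X_{j+1}).
\]
Stop at the first $n\geq0$ with $D_n\leq3\ell$. We have
\begin{equation}
\cL^3(X_0)\leq24^{3n}\cL^3(X_n)\leq24^{3n}(3\ell)^3,\label{volume}
\end{equation}
and it remains to bound $n$.

Fix a point $x\in X_n$. For each $j<n$, the set $X_j$ contains $x$ and has diameter $D_j$. So it contains a point $y_j$ for which $d_j:=|x-y_j|$ lies in $[D_j/3,D_j]$. Then $2d_j\leq R$ and $d_j^2e_\va(y_j)>\ell^2t^2=\delta^{-1}$, and Proposition \ref{drop} gives
\[
\Theta_{2d_j}(x)-\Theta_{d_j/2}(x)\geq\delta.
\]
The intervals $(d_j/2,2d_j)$ are disjoint, because $d_{j+1}\leq D_j/12\leq d_j/4$. Summing over $j<n$ and using the monotonicity of $r\mapsto\Theta_r(x)$, we get $n\delta\leq\Lambda$. With \eqref{volume}, this completes the proof.
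\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{compact} provides the sequence $\va_i$, the local minimizer $\Q_0$, and the strong convergence in $H^1_{\loc}$. Since $|\Q_{\va_i}-\Q_0|\leq2M$ a.e., for $p\geq2$ we have
\[
\int_K|\Q_{\va_i}-\Q_0|^p\leq(2M)^{p-2}\int_K|\Q_{\va_i}-\Q_0|^2\to0.
\]
The case $p<2$ follows from H\"older's inequality. This proves (1).

For (2), fix $\varphi\in C_c^\infty(\om,[0,1])$ with $\varphi=1$ on $K$, and let $K':=\supp\varphi$. Since $\va<1$, estimate \eqref{sup} gives $e_\va\leq(C_1/\va)^2$ on $K'$, where $C_1=C_1(a,b,c,K,M)$. By Proposition \ref{weak}, applied to $K'$,
\[
\int_{K'}e_\va^2=4\int_0^{C_1/\va}t^3\,\cL^3(\{x\in K':e_\va(x)>t^2\})\ud t\leq\frac C\va.
\]
Now multiply \eqref{bochner} by $\varphi$ and integrate by parts:
\[
\frac{\kappa}{\va^4}\int_Kf(\Q_\va)\leq\int_\om e_\va\Delta\varphi+C\int_{K'}e_\va^2\leq M\|\Delta\varphi\|_{L^\infty(\om)}+\frac C\va\leq\frac C\va.
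\]
Multiplying by $\va^2/\kappa$ gives \eqref{rate}.\qed

\end{document}
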